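\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\Pi}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\bar\rho}
\newcommand{\HH}{\mathcal H_N}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Mean field limit by conditioning]{Mean field limit for singular kernels by conditioning:\\ a short proof, with application to the Patlak--Keller--Segel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the mean field estimate of Bresch, Jabin and Wang for potentials made of a smooth part, a subcritical attractive part and a singular repulsive part. A single inequality, obtained by conditioning on a small fraction of the particles, replaces the large deviation estimates, the regularization of the potential and the Fourier commutator estimate. No assumption on the Fourier transform of the potential is needed. The statement announced in 2019 requires three corrections, all present in its authors' later papers, and we show that none of them can be omitted.

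\medskip
\noindent{\bf R\'esum\'e.} Nous donnons une preuve courte de l'estimation de champ moyen de Bresch, Jabin et Wang. Elle repose sur une seule in\'egalit\'e, obtenue par conditionnement, et n'utilise ni grandes d\'eviations ni analyse de Fourier.
\end{abstract}
\maketitle

\section*{Version fran\c caise abr\'eg\'ee}
En conditionnant par une petite fraction des particules, on rend deux autres particules presque ind\'ependantes (Lemme~\ref{pin}). Une in\'egalit\'e entre \'energie et entropie valable pour les densit\'es born\'ees passe alors au syst\`eme \`a $N$ particules, m\^eme pour un noyau singulier (Th\'eor\`eme~\ref{transfer}). Cet \'enonc\'e fournit \`a la fois la coercivit\'e de l'\'energie libre modul\'ee et le contr\^ole de sa d\'eriv\'ee. On en d\'eduit le Th\'eor\`eme~\ref{main}, puis la propagation du chaos pour le mod\`ele de Patlak--Keller--Segel dans tout le r\'egime sous-critique.

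\section{Introduction}
Fix $\sigma>0$ and an even potential $V$ on the torus $\T^d=\mathbb R^d/\mathbb Z^d$. We study the particle system
\begin{equation}\label{sys}
dX_i=-\frac1N\sum_{j\ne i}\nabla V(X_i-X_j)\,dt+\sqrt{2\sigma}\,dB_i,\qquad 1\le i\le N,
\end{equation}
driven by independent Brownian motions, and its expected limit
\begin{equation}\label{mf}
\partial_t\br=\sigma\Delta\br+\dv(\br\,\nabla V\star\br).
\end{equation}
The example to keep in mind is
\begin{equation}\label{log}
V=\lambda\log|x|+V_e,\qquad\lambda>0,
\end{equation}
where the smooth term $V_e$ makes $V$ periodic. For $d=2$ this gives the Patlak--Keller--Segel model. Fournier and Jourdain \cite{FJ} identified the limit points of the empirical measure for small $\lambda$. The first rate of convergence is due to Bresch, Jabin and Wang \cite{BJW19}, who announced an estimate for a large class of singular potentials and gave the proofs in \cite{BJW20,BJW23}.

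As in those papers, we work with the joint law $\rho_N$ of the particles, which solves
\begin{equation}\label{liou}
\partial_t\rho_N=\sum_i\dv_{x_i}\Big(\sigma\nabla_{x_i}\rho_N+\frac{\rho_N}N\sum_{j\ne i}\nabla V(x_i-x_j)\Big).
\end{equation}
We write $\rho_{N,k}$ for its $k$-particle marginal. Entropy solutions are defined in Section~\ref{sec:free}. For the example \eqref{log}, the result is the following.

\begin{theorem}\label{pks}
Let $V$ be given by \eqref{log} with $\lambda<2d\sigma$. Let $\br\in L^\infty(0,T;W^{2,\infty}(\T^d))$ be a probability density solving \eqref{mf}, with $\inf\br>0$. Let $\rho_N$ be an entropy solution of \eqref{liou}, symmetric in the particles, with $\rho_N(0)=\br(0)^{\otimes N}$. For every $\vartheta<1/2$ there is $C$, independent of $N$ and $k$, such that
\[
\|\rho_{N,k}-\br^{\otimes k}\|_{L^\infty(0,T;L^1(\T^{kd}))}\le C\,k^{1/2}N^{-\vartheta}.
\]
\end{theorem}

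This follows from Theorem~\ref{main}, which is the main theorem of \cite{BJW19} for $V=V_a+V_r+V_s$ (attractive, repulsive and smooth parts). The statement printed in \cite{BJW19} is false if read literally, and needs three corrections.
\begin{itemize}
\item A large smooth part must be subtracted from the modulated energy, as \cite[Section~2]{BJW19} itself explains.
\item The repulsive part must belong to $L^p$ for some $p>1$.
\item It must also satisfy a gradient bound such as $|x||\nabla V_r|\le CV_r$.
\end{itemize}
The last two are hypotheses in \cite{BJW20,BJW23}. We prove the corrected theorem under weaker assumptions than those papers, and we disprove the statement obtained by omitting any one correction.

Section~\ref{sec:free} computes the evolution of the modulated free energy and reviews the existing proofs. Section~\ref{sec:tools} establishes the one inequality that we need, and Section~\ref{sec:main} deduces the theorem. Section~\ref{sec:ex} contains the counterexamples and plays no part in the proof.

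\section{The modulated free energy}\label{sec:free}
Let $|x|$ be the distance to $0$ in $\T^d$, and set $\ell(x)=\log(\sqrt d/|x|)\ge\log2$. We assume that
\begin{gather}
V\text{ is even, locally Lipschitz on }\T^d\setminus\{0\},\text{ and in }L^p\text{ for some }p>1,\label{A1}\\
V\ge-\gamma\,\ell-C\quad\text{for some }0\le\gamma<2d\sigma,\label{A2}\\
|x|\,|\nabla V(x)|\le C\,(V_+(x)+\ell(x)).\label{A3}
\end{gather}
The density $\br$ is as in Theorem~\ref{pks}. Put $H(m|r)=\int m\log(m/r)$, $\HH=N^{-1}H(\rho_N|\br^{\otimes N})$ and $\mu_N=N^{-1}\sum_i\delta_{x_i}$. For a symmetric kernel $f(x,y)$, define
\[
f[\nu]=\iint f\,d\nu\,d\nu,\qquad
Q_N(f)=\int\rho_N\iint_{x\ne y}f\,(d\mu_N-d\br)^{\otimes2}.
\]
An even function $S$ is identified with the kernel $S(x-y)$. The modulated free energy of \cite{BJW19} combines the relative entropy of \cite{JW} with the modulated energy of \cite{Du,Se}. Together with its correction by an even Lipschitz function $W$, it reads
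\[
E_N=\HH+\frac{Q_N(V)}{2\sigma},\qquad E_N^W=\HH+\frac{Q_N(V-W)}{2\sigma}.
\]
In the notation of \cite{BJW19}, $E_N^W=E_N-\mathcal K_N^W$.

Let $G_N=\exp(-\frac1{2\sigma N}\sum_{i\ne j}V(x_i-x_j))$ and $\mathcal F_N=\frac1N\int\rho_N\log(\rho_N/G_N)$. We write $\langle u_i\rangle=\frac1N\sum_i\int\rho_Nu_i$. Following \cite[Definition~2.1]{BJW23}, a family of probability densities $\rho_N(t)$ is an \emph{entropy solution} if, with $a_i=\nabla_{x_i}\log(\rho_N/G_N)$,
\begin{gather}
\partial_t\rho_N=\sigma\sum_i\dv_{x_i}(\rho_Na_i)\quad\text{in distributions, with datum }\rho_N(0),\label{E1}\\
\mathcal F_N(t)+\sigma\int_0^t\langle|a_i|^2\rangle\,ds\le\mathcal F_N(0)<\infty\quad\text{for a.e. }t.\label{E2}
\end{gather}
Equation \eqref{E1} is \eqref{liou}. The definition of $a_i$ means that
\begin{equation}\label{E3}
\rho_Na_i=\nabla_{x_i}\rho_N+\frac{\rho_N}{\sigma N}\sum_{j\ne i}\nabla V(x_i-x_j)
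\end{equation}
in distributions on the open set where the $x_i$ are distinct.

Set $\Phi=\log\br+\sigma^{-1}V\star\br$ and $\psi=\nabla\Phi$, so that \eqref{mf} becomes $\partial_t\br=\sigma\dv(\br\psi)$. Then $\psi$ is Lipschitz in $x$ uniformly in $t$, and $\Phi$ is Lipschitz in $(t,x)$. Finally, let
\begin{gather*}
\kappa_S(x,y)=\nabla S(x-y)\cdot(\psi(x)-\psi(y)),\\
b_i=\frac1N\sum_{j\ne i}\nabla W(x_i-x_j)-\nabla W\star\br(x_i).
\end{gather*}
For $W=0$ the next computation is that of \cite{BJW19,BJW23}. The terms involving $W$ are absorbed by the dissipation, so that no second derivative of $W$ appears.

\begin{proposition}\label{evol}
For any entropy solution, $E_N^W$ is essentially bounded on $[0,T]$ and, for a.e.\ $t$,
\[
E_N^W(t)\le E_N^W(0)+\int_0^t\Big(-\frac12Q_N(\kappa_{V-W})+\frac1{4\sigma}\langle|b_i|^2\rangle\Big)ds.
\]
\end{proposition}

\begin{proof}
\emph{Integrability.} Take $\gamma<\gamma'<2d\sigma$ and $G'=\exp(\frac{\gamma'}{2\sigma N}\sum_{i\ne j}\ell(x_i-x_j))$. By convexity, $G'\le\frac1N\sum_i\prod_{j\ne i}e^{\gamma'\ell(x_i-x_j)/2\sigma}$, which is integrable. Hence
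\[
N\mathcal F_N\ge-\log\int G'+\frac1{2\sigma N}\sum_{i\ne j}\int\rho_N\,(V+\gamma'\ell)(x_i-x_j).
\]
Since $V+\gamma'\ell\ge V_++(\gamma'-\gamma)\ell-C$, inequality \eqref{E2} bounds $\int\rho_N(|V|+\ell)(x_i-x_j)$, $\HH$ and $\int_0^T\langle|a_i|^2\rangle$ for fixed $N$. By \eqref{A3}, $|\kappa_V|\le C(|V|+\ell)$, so all the terms below are integrable. We may also test \eqref{E1} against Lipschitz functions. Time derivatives are understood in integrated form.

\emph{Two integrations by parts.} Test \eqref{E3} against $\psi(x_i)\prod_{j<l}\omega(|x_j-x_l|/\delta)$, where $\omega$ is a cutoff equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and sum over $i$. The derivatives of the cutoff only multiply differences $\psi(x_j)-\psi(x_l)$ of size $O(\delta)$. Their contribution is thus bounded, and tends to $0$ pointwise as $\delta\to0$. We obtain
\begin{equation}\label{ward}
\langle a_i\cdot\psi(x_i)\rangle=-\langle\dv\psi(x_i)\rangle+\frac1{2\sigma N^2}\sum_{i\ne j}\int\rho_N\,\kappa_V(x_i,x_j).
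\end{equation}
The same cutoff gives $\bar\kappa(x):=\int\kappa_V(x,y)\br(y)\,dy=\psi\cdot(V\star\nabla\br)-V\star\dv(\br\psi)$. Together with $\partial_t\br=\sigma\dv(\br\psi)$, this yields
\[
\partial_t\Phi=\sigma(\dv\psi+|\psi|^2)-\bar\kappa,\qquad
\frac d{dt}\frac{V[\br]}{2\sigma}=-\frac12\int\bar\kappa\,\br.
\]

\emph{Evolution.} We have $E_N=\mathcal F_N-\langle\Phi(x_i)\rangle+V[\br]/2\sigma$. By \eqref{E1}, \eqref{E2} and then \eqref{ward},
\begin{align*}
\frac{dE_N}{dt}&\le-\sigma\langle|a_i|^2\rangle+\sigma\langle a_i\cdot\psi(x_i)\rangle-\big\langle(\sigma\dv\psi+\sigma|\psi|^2-\bar\kappa)(x_i)\big\rangle-\frac12\int\bar\kappa\,\br\\
&=-\sigma\langle|a_i-\psi(x_i)|^2\rangle-\frac12Q_N(\kappa_V).
\end{align*}
The Lipschitz function $\iint_{x\ne y}W\,(d\mu_N-d\br)^{\otimes2}$ has gradient $2b_i/N$ in $x_i$, and time derivative $2\sigma\int\br\,\psi\cdot\nabla W\star(\mu_N-\br)$. Testing \eqref{E1} against it gives
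\[
\frac d{dt}\frac{Q_N(W)}{2\sigma}=-\langle(a_i-\psi(x_i))\cdot b_i\rangle-\frac12Q_N(\kappa_W).
\]
Subtract, and use $-\sigma|u|^2+u\cdot b\le|b|^2/4\sigma$.
\end{proof}

Two tasks remain: to bound $E_N^W$ from below by $\HH$, and to bound the integrand above by $E_N^W$. Earlier proofs treat them as follows.
\begin{itemize}
\item[I)] \emph{Attraction.} The lower bound is a quantitative large deviation estimate in \cite{BJW23}; see also \cite{CRS}. For the logarithmic kernel and uniform $\br$, Delgadino, Gvalani and Rosenzweig \cite{DGR2} deduce a sharp $N$-particle bound from the mean field inequality, by counting particles in boxes and estimating moments of centered arrays. For non-singular interactions, such a deduction was made by Ren and S.~Wang \cite{RW} and by S.~Wang \cite{W}, using conditional laws. These three works are the closest to our Theorem~\ref{transfer}. Bounded kernels $\kappa_V$ are handled by \cite[Theorem~4]{JW}, reproved in \cite{LLN,W}.
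\item[II)] \emph{Repulsion.} The proof in \cite{BJW20} combines a multiscale regularization of $V_r$, a commutator estimate in Fourier variables, and a large deviation bound for small nonnegative kernels. For Riesz kernels in $L^2$, Z.~Wang and Zhao \cite{WZ} and the authors of \cite{DGR1} reach the optimal order $\HH=O(1/N)$, which we do not recover. The comparison of $\kappa_V$ with $V$ that we use appears in \cite{WZ}, where it is combined with a cluster expansion.
\end{itemize}
Here both tasks, for both signs of the singularity, follow from Theorem~\ref{transfer}.

\section{The main tools}\label{sec:tools}
We use the chain rule for relative entropy and two classical inequalities for probability densities $q$ and $r$:
\begin{equation}\label{young}
\int Fq\le H(q|r)+\int(e^F-1)\,r,\qquad\|q-r\|_{L^1}^2\le2H(q|r).
\end{equation}
The first is Young's inequality $st\le s\log s-s+e^t$, and the second is Pinsker's. Recall also that $H(m|\br)=\int\br\,\phi(m/\br)$, where $\phi(s)=s\log s-s+1\ge0$.

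\subsection{Conditioning on a few particles}
The following is the pinning, or correlation rounding, argument \cite{Mo,RT}. It has been used for de Finetti theorems \cite{BH,BGK} and for the mean field approximation of spin systems \cite{JKR}.

\begin{lemma}\label{pin}
Let $\rho_N$ be symmetric with $\HH<\infty$. Let $1\le M<N$ and $H'=N\HH/(N-M)$. There is a random symmetric probability density $q$ on $\T^{2d}$, with marginal $m$, such that $\E q=\rho_{N,2}$ and such that $h=H(m|\br)$ and $I=H(q|m\otimes m)$ satisfy
\[
\E(h+I)\le H',\qquad\E I\le H'/M.
\]
\end{lemma}

\begin{proof}
Let $e_n=H(\rho_{N,n}|\br^{\otimes n})-H(\rho_{N,n-1}|\br^{\otimes(n-1)})$, so that $e_1+\dots+e_N=N\HH$. Let $q$ be the law of $(x_n,x_{n+1})$ given $x_1,\dots,x_{n-1}$. The chain rule gives $\E h=e_n$ and $\E(2h+I)=\E H(q|\br\otimes\br)=e_n+e_{n+1}$. Therefore $\E I=e_{n+1}-e_n$ and $\E(h+I)=e_{n+1}$. In particular $0\le e_1\le\dots\le e_N$, whence $e_{M+1}\le H'$. Choose $n\le M$ with $e_{n+1}-e_n\le e_{M+1}/M$.
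\end{proof}

\subsection{From bounded densities to $N$ particles}

\begin{theorem}\label{transfer}
Let $p>1$, $B\ge1$ and $0<\eps\le1/2$. Set $\Lambda=\exp(1+19B^2/\eps^2)$ and $\theta=(p-1)/(p+1)$. Let $\br>0$ be a probability density and $f$ a symmetric kernel such that
\begin{gather}
\br\le B,\qquad\sup_x\int\big(1+|f|^p+e^f\big)(x,y)\,dy\le B,\label{size}\\
f[m-\br]\le H(m|\br)\quad\text{for all probability densities }m\le2\Lambda\br.\label{mfi}
\end{gather}
Then, for all $N\ge2$ and all probability densities $\rho_N$ with $\HH<\infty$,
\[
Q_N(f)\le(1+6\eps)\,\HH+CN^{-\theta},\qquad C=C(p,B,\eps).
\]
\end{theorem}

\begin{proof}
Put $K=B^2$. By \eqref{size}, $\int|f|\br\,dy\le K$ and $\int e^{f_+}\br\,dy\le K$ for every $x$. Let $q$ be any symmetric probability density on $\T^{2d}$, with $m,h,I$ as in Lemma~\ref{pin} and $h+I<\infty$. We claim that for every $L\ge1$,
\begin{equation}\label{pair}
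\mathcal B:=\iint f\,(q-2\,m\otimes\br+\br\otimes\br)\le(1+\eps)h+I+L\sqrt{2I}+CL^{1-p}.
\end{equation}

\emph{Step 1: large entropy.} Since $H(q|m\otimes\br)=h+I$, inequality \eqref{young} gives $\mathcal B\le h+I+4K$. This proves \eqref{pair} if $h\ge4K/\eps$.

\emph{Step 2: bounded entropy.} Suppose that $h<4K/\eps$. Split $m=m_1+m_2$, where $m_2$ is the restriction of $m$ to $A=\{m>\Lambda\br\}$. Set $\alpha=\int m_2$ and $h_A=\int m_2\log(m/\br)$. As $\phi(s)\ge s(\log\Lambda-1)$ for $s\ge\Lambda$,
\begin{equation}\label{alpha}
\alpha\le\frac{\eps^2h}{19K}<1.
\end{equation}
Let $f_L=\max(-L,\min(f,L))$ and $D=A\times A$. Define
\[
F=f-\log\frac m\br(y)\ \text{ on }D,\qquad F=f-f_L\ \text{ on }D^c.
\]
We compare $q$ with $m\otimes m$, applying Young's inequality to $F$ and Pinsker's to $f_L1_{D^c}$. Since $\iint_D\log(m/\br)(y)\,q\le h_A$, we get
\[
\iint fq\le h_A+I+L\sqrt{2I}+\iint(e^F-1)\,m\otimes m+\iint_{D^c}f_L\,m\otimes m.
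\]
On $D$ we have $e^F\,m\otimes m=e^f\,m\otimes\br$, whose integral is at most $\alpha K$. On $D^c$ one of the two variables lies where $m\le\Lambda B$, and
\[
e^F-1\le e^{-L}e^f,\qquad|f_L-f|\le L^{1-p}|f|^p.
\]
Thus dropping $e^F-1$ on $D^c$ and replacing $f_L$ by $f$ costs at most $CL^{1-p}$. Moreover $\int f_+(x,y)m(y)\,dy\le h+K$ by \eqref{young}, so
\[
\iint_{D^c}f\,m\otimes m=f[m_1]+2\iint f\,m_2\otimes m_1\le f[m_1]+2\alpha(h+K).
\]
Altogether,
\begin{equation}\label{half}
\iint fq\le f[m_1]+h_A+\alpha(2h+3K)+I+L\sqrt{2I}+CL^{1-p}.
\end{equation}

Now $\tilde m=m_1+\alpha\br$ is a probability density, and $\tilde m\le2\Lambda\br$. Expanding the quadratic form and using \eqref{mfi},
\[
f[m_1]-2\iint f\,m\otimes\br+f[\br]\le f[\tilde m-\br]+7\alpha K\le H(\tilde m|\br)+7\alpha K.
\]
By convexity, $H(\tilde m|\br)\le(1-\alpha)H(\frac{m_1}{1-\alpha}|\br)\le h-h_A+\alpha$. When we add this to \eqref{half}, the terms $h_A$ cancel. The terms containing $\alpha$ total $\alpha(2h+10K+1)\le19K\alpha/\eps$, which is at most $\eps h$ by \eqref{alpha}. This proves \eqref{pair}.

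\emph{Step 3: averaging.} Symmetrizing $\rho_N$ preserves $Q_N(f)$ and does not increase $\HH$. We may therefore take $q$ from Lemma~\ref{pin}, with $M=\lceil\eps(N-1)\rceil$. Then $(1-\frac1N)H'\le\HH/(1-\eps)$. Expanding $Q_N$ shows that $Q_N(f)\le(1-\frac1N)\E\mathcal B+3K/N$, while \eqref{pair} gives
\[
\E\mathcal B\le(1+\eps)H'+L\sqrt{2H'/M}+CL^{1-p}\le(1+2\eps)H'+\frac{L^2}{2\eps M}+CL^{1-p}.
\]
Take $L=N^{1/(p+1)}$, and note that $(1+2\eps)/(1-\eps)\le1+6\eps$.
\end{proof}

\subsection{Kernels bounded above by a logarithm}

\begin{corollary}\label{cor}
Let $\br\le B$, and let $f$ be a symmetric kernel.
\begin{itemize}
\item[(i)] Condition \eqref{mfi} holds whenever $\sup_x\int|f|\,dy\le1/(4\Lambda B)$.
\item[(ii)] If $\sup_x\int|f|^p\,dy\le C_0$ and $f(x,y)\le C_0\,\ell(x-y)$, then
\[
Q_N(f)\le C\,(\HH+N^{-\theta}),\qquad C=C(d,p,B,C_0).
\]
\end{itemize}
\end{corollary}

\begin{proof}
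On $[0,2\Lambda]$ we have $\phi(s)\ge(s-1)^2/4\Lambda$. Hence $\|m-\br\|_{L^2}^2\le4\Lambda B\,H(m|\br)$ for $m\le2\Lambda\br$. Also $f[\nu]\le\|\nu\|_{L^2}^2\sup_x\int|f|\,dy$ by Cauchy--Schwarz, and (i) follows. For (ii), the kernels $sf$ satisfy \eqref{size} with a common constant for all small $s>0$. By (i), Theorem~\ref{transfer} applies to $sf$ once $s$ is small enough.
\end{proof}

In (ii) the negative part of $f$ need only lie in $L^p$. This is what lets us handle strong repulsion without Fourier analysis.

\section{The general result}\label{sec:main}
Fix a Lipschitz function $\chi:[0,\infty)\to[0,1]$, equal to $1$ near $0$ and supported in $[0,1]$. We allow two kinds of corrections:
\begin{itemize}
\item[(a)] $W=V\,(1-\chi(|x|/\eta))$, with $\eta>0$ small enough and independent of $N$;
\item[(b)] any even Lipschitz $W$, possibly $W=0$, for which there is $\beta<1$ such that, for all $t\le T$ and all bounded probability densities $m$,
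\[
-\frac1{2\sigma}(V-W)[m-\br(t)]\le\beta\,H(m|\br(t)).
\]
\end{itemize}

\begin{theorem}\label{main}
Let $V$ satisfy \eqref{A1}--\eqref{A3}, and set $\theta=(p-1)/(p+1)$. Let $\br\in L^\infty(0,T;W^{2,\infty}(\T^d))$ be a probability density solving \eqref{mf}, with $\inf\br>0$. Let $W$ be as in {\rm(a)} or {\rm(b)}. There is $C$, independent of $N\ge2$, such that every entropy solution of \eqref{liou} satisfies, for a.e.\ $t\le T$,
\begin{align}
E_N^W(t)&\le e^{Ct}\Big(E_N^W(0)+\frac C{N^\theta}\Big),\label{gron}\\
E_N^W(t)&\ge\frac1C\,\HH(t)-\frac C{N^\theta}.\label{coer}
\end{align}
\end{theorem}

\begin{proof}
Write $S=V-W$.

\emph{The lower bound.} Fix $\beta\in(\gamma/2d\sigma,1)$, at least as large as the constant of (b) in that case. Fix $\eps\le1/2$ with $\beta(1+6\eps)<1$, and let $f=-S/(2\sigma\beta)$. By \eqref{A2}, $e^f\le C|x-y|^{-\gamma/2\sigma\beta}$, which is integrable. So \eqref{size} holds. In case (a) its constant does not depend on $\eta$, because $S=V\chi(|x|/\eta)$.

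Condition \eqref{mfi} is assumed in case (b). In case (a) it follows from Corollary~\ref{cor}(i), since $\|S\|_{L^1}\to0$ as $\eta\to0$. Theorem~\ref{transfer} gives
\[
-\frac{Q_N(S)}{2\sigma}\le\beta(1+6\eps)\,\HH+CN^{-\theta},
\]
which is \eqref{coer}.

\emph{The commutator.} Since $\psi$ and $W$ are Lipschitz, \eqref{A3} provides a constant $C_1$ with $\frac12|\kappa_S|\le C_1(S_++\ell)$. Consequently
\[
-\tfrac12\kappa_S-C_1S\le C_1(S_-+\ell)\le C\ell.
\]
The kernel on the left is also bounded in absolute value by $C(|V|+\ell)\in L^p$. By Corollary~\ref{cor}(ii),
\[
-\tfrac12Q_N(\kappa_S)\le C_1Q_N(S)+C(\HH+N^{-\theta})\le2\sigma C_1E_N^W+C(\HH+N^{-\theta}).
\]

\emph{The regular force.} Let $\mu'$ be the empirical measure of $x_2,\dots,x_N$. Then
\[
|b_1|^2=\iint_{y\ne z}\nabla W(x_1-y)\cdot\nabla W(x_1-z)\,(d\mu'-d\br)^{\otimes2}+O(1/N).
\]
For fixed $x_1$ this kernel is bounded and symmetric. Apply Corollary~\ref{cor}(ii) to the law of $(x_2,\dots,x_N)$ given $x_1$; the case $N=2$ is trivial. By the chain rule, the entropy of this law relative to $\br^{\otimes(N-1)}$ has mean at most $N\HH$. The same holds for every index, so $\langle|b_i|^2\rangle\le C(\HH+N^{-\theta})$.

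\emph{Conclusion.} By \eqref{coer}, for $C_2$ large the function $Y=E_N^W+C_2N^{-\theta}$ satisfies $Y\ge(\HH+N^{-\theta})/C$. Proposition~\ref{evol} and the last two estimates give $Y(t)\le Y(0)+C\int_0^tY$. Gronwall's lemma yields \eqref{gron}.
\end{proof}

\subsection*{The class of Bresch, Jabin and Wang}
Let $V=V_a+V_r+V_s$, with even summands such that
\begin{gather*}
|V_a|\le C+\gamma\log\frac1{|x|},\quad\gamma<2d\sigma,\quad|\nabla V_a|\le\frac C{|x|},\qquad V_s\in W^{2,\infty},\\
0\le V_r\in L^p,\qquad|x||\nabla V_r|\le CV_r.
\end{gather*}
Then \eqref{A1}--\eqref{A3} hold, because $V_r\le V_++C\ell$. Case (a) therefore applies. It uses none of the other hypotheses of \cite{BJW19}: the Fourier and doubling conditions on $V_r$, the variational condition on $V_a$, and the $W^{d+3,1}$ regularity of $\br$.

If, as in \cite{BJW19}, one also has $\hat V_r\ge0$ and $-c\,V_a[m-\br]\le\sigma H(m|\br)$, then (b) holds for $W=V_s$ with $\beta=1/2c$, provided $c>1/2$. When $V_s=0$, this gives both inequalities for $E_N$ itself. The computation at the end of \cite[Section~3.1]{BJW19} requires the stronger condition $\frac\gamma{2d\sigma}+\frac1{2c}<1$, which is printed there, in Section~4, with $\frac\gamma{2c}$ in place of $\frac1{2c}$. Condition (b) cannot be improved, as we explain in Section~\ref{sec:smooth}.

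In all cases $|Q_N(W)|\le C(\HH+N^{-\theta})$ by Corollary~\ref{cor}(ii). Theorem~\ref{main} thus bounds the uncorrected quantities too:
\[
(\HH+|Q_N(V)|)(t)\le Ce^{Ct}\big((\HH+|Q_N(V)|)(0)+N^{-\theta}\big).
\]

\begin{proof}[Proof of Theorem~\ref{pks}]
The potential \eqref{log} satisfies \eqref{A1}--\eqref{A3} with $\gamma=\lambda$ and any $p<\infty$. For tensorized data, $E_N^W(0)=-(V-W)[\br(0)]/(2\sigma N)$. Hence $\HH\le CN^{-\theta}$ on $[0,T]$ for any $\theta<1$. The numbers $e_n$ in the proof of Lemma~\ref{pin} are nondecreasing, so $H(\rho_{N,k}|\br^{\otimes k})\le k\HH$. Pinsker's inequality concludes the proof.
\end{proof}

\section{Why the three corrections are needed}\label{sec:ex}
The hypotheses on the repulsive part printed in \cite{BJW19} are
\begin{equation}\label{printed}
\begin{gathered}
\hat V_r\ge0,\qquad\lim_{x\to0}V_r=+\infty,\qquad|\nabla V_r|\le C|x|^{-k}\text{ for some }k,\\
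V_r(x)\le CV_r(y)\text{ if }|y|\le2|x|,\qquad|\nabla\hat V_r(\xi)|\le\frac{C\hat V_r(\xi)}{1+|\xi|}+\frac C{1+|\xi|^{d+1}}.
\end{gathered}
\end{equation}
The printed conclusion is \eqref{gron}--\eqref{coer} with $W=0$ and some $\theta>0$.

\subsection{The smooth part}\label{sec:smooth}
Our proof of \eqref{coer} applies to every density $\rho_N$. Conversely, testing \eqref{coer} on $\rho_N=m^{\otimes N}$ and letting $N\to\infty$ returns condition (b). For $W=0$ that condition can fail. Take $\br=1$, $m=1+\cos2\pi x^1$ and $V_s=-A\cos2\pi x^1$. Then $V_s[m-1]=-A/4$, so $\lim_NE_N(0)<0$ when $A$ is large.

\subsection{Integrability}
Let $V=V_r\ge0$ be integrable and satisfy \eqref{printed}, and let $\br=1$. Let $\rho_N$ be uniform on the configurations whose mutual distances all exceed $r=N^{-3/d}$. This set has measure $1-O(1/N)$. Hence $\HH=O(N^{-2})$ and $Q_N(V)\le-\int_{|x|<r}V+O(1/N)$.

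The lower bound \eqref{coer} therefore forces $\int_{|x|<r}V\le Cr^s$ for some $s>0$. The doubling condition then gives $V\le C|x|^{s-d}$, so that $V\in L^p$ for some $p>1$. But the periodization of $\sum_{j\ge1}j^{-2}2^{jd}e^{-\pi4^j|x|^2}$ is comparable to $|x|^{-d}\ell(x)^{-2}$. It satisfies \eqref{printed} and lies in no such $L^p$.

\subsection{The gradient bound}
Without \eqref{A3}, narrow wells in the potential can bind a negligible fraction of the particles into rigid walls that confine all the others.

\begin{proposition}
Let $d=2$ and $\sigma=1$. There are a potential $V=V_r$ satisfying \eqref{printed}, \eqref{A1} and \eqref{A2}, and a smooth positive solution $\br$ of \eqref{mf}, for which \eqref{gron}--\eqref{coer} with $W=0$ cannot both hold, whatever $C$ and $\theta>0$.
\end{proposition}

\begin{proof}
\emph{The potential.} Let $V_0$ be the periodized Bessel kernel with $\hat V_0=(1+|\xi|^2)^{-1/4}$. Then $V_0\asymp|x|^{-3/2}$ and $|\nabla V_0|\le C|x|^{-5/2}$. Take a smooth radial function $0\le\varphi\le1$, supported in $\{|x|<1/2\}$ and equal to $1$ on $\{|x|\le1/4\}$. With $n$ ranging over the integers $2^{12^j}$, $j\ge1$, set
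\[
V=V_0-c\sum_nn^{3/2}\sum_{v\in\mathbb Z^2,\ |v|=1}\varphi\big(n^{10}(x-v/n)\big).
\]
The Fourier transform of the $n$th term, and $1+|\xi|$ times its gradient, are $O(n^{-7/2}(1+|\xi|)^{-1/2})$. For small $c>0$ we thus have $V\asymp|x|^{-3/2}$ and $\hat V\asymp\hat V_0$, and \eqref{printed} holds with $k=23/2$. Since the sequence is sparse, $|\nabla V|\le Cn^{5/2}$ on $\{|x|\ge1.2/n\}$.

The nonlinear term of \eqref{mf} has order $3/2<2$. Duhamel's formula therefore gives, for a short time, a smooth positive nonstationary solution $\br$ depending only on $t$ and $x^1$. Below, $\br^0=\br(0)$ and $\Phi=\Phi(0,\cdot)$.

\emph{The initial law.} Fix a power of two $R\ge2$, and let $n\to\infty$ with $N=\lfloor n^{7/5}\rfloor$ and $\delta=n^{-10}$. The set $\Gamma=\{x^2=0\}\cup\{Rx^1\in\mathbb Z\}$ cuts the torus into $R$ rectangles. Let $\Phi_R$ be constant on each of them, with $|\Phi_R-\Phi|\le C/R$. From $\Gamma\cap(\mathbb Z/n)^2$ remove the points $(1-\frac1n,0)$ and $(\frac lR,1-\frac1n)$, $0\le l<R$. With nearest neighbour edges, the remaining $J\asymp Rn$ points $\tau$ form a tree, which passes within $1/n$ of every point of $\Gamma$.

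Label the first $J$ particles by the tree, and write $x_\tau=z+\tau+y_\tau$ with $\sum y_\tau=0$. Set $u_e=y_\tau-y_{\tau'}$ for each edge $e=\tau\tau'$, and $w_i=x_i-z$ for $i>J$. Where all $|u_e|<\delta$, the variables $(z,u,w)$ are coordinates with Jacobian $1$. Define
\begin{gather*}
\zeta=\varphi(\cdot/2),\qquad g=e^{\Phi_R/2}\min\big(1,(n\operatorname{dist}(\cdot,\Gamma)-2)_+\big),\\
f=\zeta(Rz)\prod_e\zeta(u_e/\delta)\prod_{i>J}g(w_i),\qquad Z=\int f^2G_N,\qquad\rho_N(0)=f^2G_N/Z.
\end{gather*}

\emph{This law barely moves.} We claim that $\mathcal D=Z^{-1}\int|\nabla f|^2G_N\to0$. For each coordinate we integrate with all the others frozen.
\begin{itemize}
\item The weight $G_N$ does not depend on $z$, and the gradient of $z$ has size $J^{-1/2}$. This coordinate contributes $O(R^2/J)$.
\item As a function of $u_e$, $G_N$ is proportional to $\exp(cn^{3/2}\varphi(u_e/\delta)/N)$ up to a factor $1+o(1)$, because the rest of the energy varies by $O(Jn^{5/2}\delta)$. Since $\varphi=0$ on the support of $\nabla\zeta$, the contribution is $O(N^Ce^{-c'n^{1/10}})$.
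\item As a function of $w_i$, $G_N$ is proportional to $e^{-U}$, with $U\ge0$ and $\int U\le\|V\|_{L^1}$. Hence $\int g^2e^{-U}\ge c'$. On the support of $\nabla g$ a particle of the tree lies within $5/n$, so $U\ge c'n^{1/10}$. The contribution is again $O(N^Ce^{-c'n^{1/10}})$.
\end{itemize}
This proves the claim. Let $P_t$ be the symmetric Markov semigroup on $L^2(G_N)$ associated with the Dirichlet form $\int|\nabla\cdot|^2G_N$. As $f^2$ is Lipschitz, $\rho_N(t)=G_NP_t(f^2)/Z$ is an entropy solution. We have $P_t(f^2)\ge(P_tf)^2$ and, by the spectral theorem, $\|P_tf-f\|_{L^2(G_N)}^2\le tZ\mathcal D$. Therefore
\begin{equation}\label{still}
\|\rho_N(t)-\rho_N(0)\|_{L^1}\le\frac2Z\int|f^2-(P_tf)^2|\,G_N\le4\sqrt{t\mathcal D}\longrightarrow0.
\end{equation}

\emph{Its modulated free energy is small.} Since $\log f^2\le\sum_{i>J}\Phi(x_i)+CN/R$,
\[
E_N(0)\le-N^{-1}\log Z+\tfrac12V[\br^0]+C/R+o(1).
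\]
We bound $\log Z$ from below by Jensen's inequality with a product trial law. In it, $z$ and the $u_e$ are uniform on balls of radii $1/2R$ and $\delta/2$, and each $w_i$ has law $\br^0$ conditioned on $\operatorname{dist}(w_i,\Gamma)\ge3/n$. The tree costs $O(J\log n)$ in entropy. It costs $O(J+Jn^{3/2}/N)$ in energy, because $\sum_{\tau'\ne\tau}|\tau-\tau'|^{-3/2}\le C_Rn^{3/2}$. Both costs are $o(N)$, so
\[
N^{-1}\log Z\ge\int(\Phi-\log\br^0)\,\br^0-\tfrac12V[\br^0]-C/R-o(1).
\]
The integral equals $V[\br^0]$. Hence $E_N(0)\le C/R+o(1)$, with $C$ independent of $R$.

Symmetrize $\rho_N$, which preserves these conclusions. If \eqref{gron}--\eqref{coer} held, Pinsker's inequality would give $\|\rho_{N,1}(t)-\br(t)\|_{L^1}\le CR^{-1/2}+o(1)$. With \eqref{still}, we would get $\|\br(t)-\br(s)\|_{L^1}\le CR^{-1/2}$ for all $s,t$ and all $R$. This is impossible, since $\br$ is not stationary.
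\end{proof}

\end{document}
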